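\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title{Arc-disjoint branchings in semicomplete digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A good $(u,v)$-pair in a digraph consists of an out-branching rooted at $u$ and an in-branching rooted at $v$ with no arc in common. Bang-Jensen and Wang proved that, apart from five exceptions on at most four vertices, a semicomplete digraph has a good $(u,v)$-pair if and only if it has arc-disjoint $(u,z)$- and $(w,v)$-paths for all vertices $z,w$. We give a short proof from first principles, based on a degree count and on exchanging single arcs of an in-tree. The proof also shows that it suffices to test one pair $z,w$, which can be read off from degrees and distances.
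\end{abstract}

\noindent{\bf Keywords:} \texttt{arc-disjoint branchings; arc-disjoint paths; good pair; semicomplete digraph}

\section{Introduction}

We use the notation of \cite{book}. Digraphs are finite and have no loops or parallel arcs, but may have cycles of length 2. Paths are directed and may consist of one vertex. A digraph is {\bf semicomplete} if any two of its vertices are joined by at least one arc. An {\bf out-tree} rooted at $u$ is an oriented tree in which $u$ reaches every vertex, and an {\bf in-tree} rooted at $v$ is an oriented tree in which every vertex reaches $v$. The spanning out-trees and in-trees of a digraph are its {\bf out-branchings} and {\bf in-branchings}. A {\bf good $(u,v)$-pair} consists of an out-branching $B^+_u$ rooted at $u$ and an in-branching $B^-_v$ rooted at $v$ which are arc-disjoint.

Edmonds \cite{edmonds} showed that a cut condition decides whether a digraph has $k$ arc-disjoint out-branchings with a given root. Deciding whether it has a good pair is NP-complete, by a result of Thomassen (see \cite{BJ91}). Bang-Jensen \cite{BJ91} solved the latter problem for tournaments, and Bang-Jensen and Huang \cite{BJH} solved the case $u=v$ for a class containing the semicomplete digraphs. Bang-Jensen and Wang \cite{BJW} then treated all semicomplete digraphs and all choices of roots.

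To state their result, call $(D,u,v)$ {\bf exceptional} if $u\ne v$ and the remaining vertices of $D$ can be named $y$, or $x$ and $y$, so that the arc set of $D$ is one of
\begin{gather*}
E_1=\{uy,yv,uv\},\qquad E_2=E_1\cup\{vu\},\\
E_3=\{ux,xy,yv,uy,xv,vu\},\qquad E_4=E_3\cup\{vx\},\qquad E_5=E_3\cup\{yu\}.
\end{gather*}
These are the rooted digraphs of \cite[Figure 1(b)--(f)]{BJW}.

\begin{thm}[Bang-Jensen and Wang \cite{BJW}]\label{thm:main}
Let $u,v$ be vertices, not necessarily distinct, of a semicomplete digraph $D=(V,A)$. There is a good $(u,v)$-pair in $D$ if and only if
\begin{itemize}
\item[(i)] $D$ has arc-disjoint $(u,z)$- and $(w,v)$-paths for all $z,w\in V$, and
\item[(ii)] $(D,u,v)$ is not exceptional.
\end{itemize}
\end{thm}

The proof in \cite{BJW} is divided according to connectivity. The case $u=v$ is taken from \cite{BJH}, the non-strong case from Bang-Jensen, Bessy, Havet and Yeo \cite{BBHY}, and the 2-arc-strong case from the decomposition theorem of Bang-Jensen and Yeo \cite{BJY}. The remaining case uses Edmonds' theorem, hamiltonian paths, the structure theorem for two arc-disjoint paths from \cite{BJ91}, and several lemmas on extending trees. We know of no other proof. The later work on semicomplete compositions \cite{BJWcomp} uses the characterization as a tool. Good pairs with arbitrary roots are now known to exist in 2-arc-strong semicomplete split digraphs \cite{AHLS} and, as Bang-Jensen, Jian, Lu and Wang \cite{BJLW} recently proved, in all 3-arc-strong digraphs. Neither result applies when deleting one arc can destroy strong connectivity.

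The proof given here uses none of these results, and it does not distinguish cases by connectivity or by whether $u=v$. It yields the following stronger form of the sufficiency. The distance from $p$ to $q$ is taken to be infinite if there is no $(p,q)$-path.

\begin{thm}\label{thm:onepair}
Let $D=(V,A)$ be a semicomplete digraph with $|V|\ge2$ and let $u,v\in V$. Among the vertices of $V-u$ of smallest in-degree in $D$, let $z_0$ be one at greatest distance from $u$. Among the vertices of $V-v$ of smallest out-degree in $D$, let $w_0$ be one whose distance to $v$ is greatest. If $D$ has arc-disjoint $(u,z_0)$- and $(w_0,v)$-paths, then $D$ has a good $(u,v)$-pair or $(D,u,v)$ is exceptional.
\end{thm}

The idea is to choose an in-tree whose arcs cut off as few vertices from $u$ as possible, subject to not cutting off $z_0$. Comparing in-degrees with that of $z_0$ shows that at most one vertex is cut off, and an attempt to recover this vertex fails only for the five exceptions.

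Two ingredients come from \cite[Section 5]{BJW}: the intermediate goal of a branching which is arc-disjoint from a path, and the use of the fact that a set entered by few arcs dominates most of its complement. Exchanging edges in extremally chosen trees is a standard method; see for instance Kaiser's proof of the tree-packing theorem \cite{kaiser}.

{\bf Outline.} Section \ref{sec:prelim} describes the exchange. Section \ref{sec:path} contains the degree count and turns one of the two paths into a branching. Section \ref{sec:proof} deals with the last vertex and proves both theorems.

\section{Terminology and an exchange lemma}\label{sec:prelim}

From now on $D=(V,A)$ is semicomplete, $|V|\geq 2$, and $u,v,z_0,w_0$ are chosen as in Theorem \ref{thm:onepair}. We write $p\to q$, and say that $p$ {\bf dominates} $q$, if $pq\in A$. Degrees and neighbours refer to $D$. All in-trees and in-branchings below are subdigraphs of $D$ rooted at $v$.

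Let $F$ be an in-tree. For $p\in V(F)$, let $F[p]$ be the $(p,v)$-path in $F$. An arc or path of $D$ is {\bf free} (for $F$) if it uses no arc of $F$. Let $X(F)$ be the set of vertices that can be reached from $u$ by free paths. Every arc leaving $X(F)$ belongs to $F$, and $X(F)=V$ if and only if some out-branching rooted at $u$ is arc-disjoint from $F$. We call $F$ {\bf optimal} if no in-tree $F'$ with $V(F')=V(F)$ satisfies $X(F')\supsetneq X(F)$.

If $p,q\in V(F)$, $p\to q$ and $p\notin F[q]$, then we can {\bf redirect $p$ to $q$}, that is, replace the arc of $F$ leaving $p$ by $pq$. The result is an in-tree on the same vertices. If $p\notin X(F)$, then this does not change $X(F)$, and so it preserves optimality.

\begin{lem}\label{lem:exchange}
Let $F$ be an optimal in-tree and let $xa,xy$ be arcs of $D$ with $x,y\in X(F)\cap V(F)$, $a\notin X(F)$ and $x\notin F[y]$. Then every free $(u,y)$-path and every free $(a,y)$-path uses $xy$.
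\end{lem}

\begin{proof}
Suppose that such a path $P$ avoids $xy$. The arc $xa$ belongs to $F$. Redirect $x$ to $y$ and call the result $F'$. Then $xa$ becomes free, and $xy$ is the only arc that ceases to be free. A $(u,x)$-path uses no arc leaving $x$, so $x,a\in X(F')$. The path $P$ now gives $y\in X(F')$. Hence the loss of $xy$ makes no vertex unreachable, and $X(F')\supseteq X(F)\cup\{a\}$. This contradicts optimality.
\end{proof}

\section{From two paths to a branching and a path}\label{sec:path}

\begin{lem}\label{lem:degree}
Let $F$ be an optimal in-tree with $z_0\in X(F)\ne V$. Then $X(F)=V-a$ for some vertex $a$, and at least two arcs of $F$ enter $a$.
\end{lem}

\begin{proof}
Put $X=X(F)$ and $U=V-X$. All arcs from $X$ to $U$ belong to $F$. Thus each vertex of $X$ has at most one out-neighbour in $U$ and is dominated by the rest of $U$. Since $z_0\in X-u$, the vertex $z_0$ also has an in-neighbour in $X$. By the choice of $z_0$,
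\begin{equation}\label{eq:degree}
d^-(a)\ \ge\ d^-(z_0)\ \ge\ |U|\qquad\text{for all } a\in U.
\end{equation}
In particular, every vertex of $U$ has an in-neighbour in $X$, and hence lies in $F$.

Suppose that $U$ contains distinct vertices $a,b$, named so that $b\notin F[a]$. Choose $x,y\in X$ with $xa,yb\in A(F)$. Then $x\neq y$, and $y\notin F[a]$ because $b\notin F[a]$. We can arrange that also $x\notin F[b]$, as follows. If $b\to a$, redirect $b$ to $a$. Otherwise (\ref{eq:degree}) shows that $a$ has an in-neighbour $x'\in X-x$. Then $x'a\in A(F)$ and $b\to x'$, and we redirect $b$ to $x'$. Neither operation changes $X$ or $F[a]$.

Now $y\notin F[a]$ and $x\notin F[b]$, so by symmetry we may assume that $x\to y$. We have $x\notin F[y]$, as $x\notin F[b]$. We have $a\to y$, as $b$ is the only out-neighbour of $y$ in $U$. Finally $ay$ is free, as $y\notin F[a]$. This contradicts Lemma \ref{lem:exchange}.

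Thus $U=\{a\}$ for some $a$, and all arcs entering $a$ belong to $F$. Suppose that $d^-(a)=1$. Then $d^-(z_0)=1$ by (\ref{eq:degree}). The in-neighbour of $z_0$ lies in $X$, so $a\not\to z_0$, and therefore $z_0$ is the unique in-neighbour of $a$. But then $a$ is farther from $u$ than $z_0$ is, contrary to the choice of $z_0$.
\end{proof}

The next statement sharpens \cite[Theorem 5.1]{BJW}, where the two paths are required for every vertex in place of $z_0$.

\begin{coro}\label{cor:path}
Let $t\in V$. If $D$ has arc-disjoint $(u,z_0)$- and $(t,v)$-paths, then some out-branching rooted at $u$ is arc-disjoint from some $(t,v)$-path.
\end{coro}

\begin{proof}
Among the $(t,v)$-paths $Q$ with $z_0\in X(Q)$, take one with $|X(Q)|$ maximum. It is an optimal in-tree, since any in-tree $F$ on $V(Q)$ contains the $(t,v)$-path $F[t]$, and $X(F[t])\supseteq X(F)$. No two arcs of $Q$ enter the same vertex, so $X(Q)=V$ by Lemma \ref{lem:degree}.
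\end{proof}

\section{Good pairs in semicomplete digraphs}\label{sec:proof}

It remains to deal with the single vertex left by Lemma \ref{lem:degree}.

\begin{lem}\label{lem:last}
Suppose that $D$ has no good $(u,v)$-pair, but has an in-branching $F$ such that $X(F)=V-a$ for a vertex $a$ with $d^-(a)\ge2$. Then $(D,u,v)$ is exceptional.
\end{lem}

\begin{proof}
Fix an out-branching $T$ of $D-a$ which is rooted at $u$ and arc-disjoint from $F$. Since there is no good $(u,v)$-pair, every in-branching $F'$ arc-disjoint from $T$ has $X(F')=V-a$, is optimal, and contains all arcs entering $a$. Any such in-branching can therefore serve as $F$.

Let $x,y$ be any in-neighbours of $a$ with $x\to y$. As $xa,ya\in A(F)$, we have $x\notin F[y]$ and $ay\notin A(F)$. So Lemma \ref{lem:exchange} gives:
\begin{equation}\label{eq:xy}
\text{every free path from $u$ or $a$ to $y$ uses $xy$.}
\end{equation}
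In particular $xy\in A(T)$ and $a\not\to y$. Thus all arcs between in-neighbours of $a$ lie in the oriented tree $T$. Since $D$ is semicomplete, it follows that $a$ has exactly two in-neighbours $x,y$, and that $y\not\to x$. Neither of them is the root $v$ of $F$, and $a$ dominates all vertices outside $\{a,x,y\}$. Put $R=V-\{a,x,y,v\}$.

\medskip
\noindent{\bf We may assume that $a=v$.} Suppose that $a\ne v$. Redirect $a$ to $v$, so that all arcs from $a$ to $R$ are free.

Assume first that $y\not\to v$. Then $vy$ is a free arc. Let $P$ be the $(u,v)$-path in $T$. If $y\notin P$, then $P$ followed by $vy$ violates (\ref{eq:xy}). If $y\in P$, then its successor $r$ on $P$ lies in $R$, and the path formed by $ar$, the part of $P$ from $r$ to $v$, and $vy$ violates (\ref{eq:xy}).

Hence $y\to v$. Redirect $y$ to $v$ and call the result $F'$. The $(u,y)$-path of $T$, which passes through $x$, is free for $F'$. So are $ya$ and all arcs from $a$ to $R$. Thus $X(F')\supseteq V-v$, with equality since there is no good $(u,v)$-pair. As $v$ has the in-neighbours $a$ and $y$, we may start the proof again with $F',v$ in place of $F,a$.

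\medskip
\noindent{\bf The set $R$ has at most one vertex.} Now $a=v$. Let $r\in R$, and note that $vr$ is a free arc. We claim that $y\in F[r]$. Suppose not. If $r\to y$, then $vry$ is a free path violating (\ref{eq:xy}). If $y\to r$, then the path $vr$ contradicts Lemma \ref{lem:exchange} for the arcs $yv,yr$. This proves the claim, for every in-branching $F$ arc-disjoint from $T$.

So $F[r]$ ends with $yv$ and avoids $x$. If $x\to r$, then the path $vr$ contradicts Lemma \ref{lem:exchange} for the arcs $xv,xr$. Hence $x\not\to r$ and $r\to x$. Moreover $rx\in A(T)$, for otherwise redirecting $r$ to $x$ would contradict the claim. At most one arc of $T$ enters $x$, so $|R|\le1$.

\medskip
If $R=\emptyset$, then $T$ is the arc $xy$ and $u=x$. Thus $E_1\subseteq A$ and $yu,vy\notin A$, so $A$ is $E_1$ or $E_2$.

If $R=\{r\}$, then $T$ is the path $rxy$, so $u=r$ and $F[u]=uyv$. We have shown that $E_3\subseteq A$ and $xu,yx,vy,uv\notin A$. Only $vx$ and $yu$ are undecided. If both were present, the paths $uyvx$ and $yuxv$ would form a good $(u,v)$-pair. So $A$ is $E_3$, $E_4$ or $E_5$.
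\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:onepair}]
Reversing all arcs and interchanging $u$ and $v$ interchanges the roles of $z_0$ and $w_0$. Hence Corollary \ref{cor:path}, applied to the reversed digraph with $t=z_0$, shows that $D$ has an in-branching $F$ arc-disjoint from some $(u,z_0)$-path. That is, $z_0\in X(F)$. Choose such an $F$ with $|X(F)|$ maximum; it is optimal. If $D$ has no good $(u,v)$-pair, then $X(F)\neq V$, and $(D,u,v)$ is exceptional by Lemmas \ref{lem:degree} and \ref{lem:last}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The theorem is trivial for a digraph with one vertex. Otherwise (i) and (ii) are sufficient by Theorem \ref{thm:onepair}.

Conversely, let $(B^+_u,B^-_v)$ be a good $(u,v)$-pair. The paths in these two branchings give (i). We check (ii) directly, much as in \cite{BJW}. The arc $vu$ lies in neither branching, so $E_1$ and $E_2$ offer only three of the four arcs needed. For $E_4$, recall that every vertex other than $u$ is entered by an arc of $B^+_u$, and every vertex other than $v$ is left by an arc of $B^-_v$. This forces, in turn,
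\[
yv\in B^-_v,\quad xv\in B^+_u,\quad xy\in B^-_v,\quad uy\in B^+_u,\quad ux\in B^-_v,\quad vx\in B^+_u.
\]
Then $B^+_u$ contains the cycle $xvx$, which is impossible. This also excludes $E_3\subset E_4$. Finally, $E_5$ is obtained from $E_4$ by reversing all arcs and interchanging $u$ with $v$ and $x$ with $y$, so it is excluded too.
\end{proof}

The argument is constructive. Each contradiction to optimality exhibits an in-tree with a larger set $X(F)$, and this can happen fewer than $|V|$ times in each of the two maximizations. A good pair in a non-exceptional digraph can therefore be built in polynomial time from the two paths of Theorem \ref{thm:onepair}. The polynomial algorithm of \cite{BJW} can thus be replaced by one that solves a single instance of the two arc-disjoint paths problem, which is polynomial for semicomplete digraphs (see \cite{BJ91,FS}).

\begin{thebibliography}{99}

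\bibitem{AHLS} J. Ai, Y. Hao, Z. Li and Q. Shao, Arc-disjoint in- and out-branchings in semicomplete split digraphs, arXiv:2410.12575.

\bibitem{BJ91} J. Bang-Jensen, Edge-disjoint in- and out-branchings in tournaments and related path problems, \emph{J. Combin. Theory Ser. B} 51 (1991), 1--23.

\bibitem{BBHY} J. Bang-Jensen, S. Bessy, F. Havet and A. Yeo, Arc-disjoint in- and out-branchings in digraphs of independence number at most 2, \emph{J. Graph Theory} 100 (2022), 294--314.

\bibitem{book} J. Bang-Jensen and G. Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{BJH} J. Bang-Jensen and J. Huang, Quasi-transitive digraphs, \emph{J. Graph Theory} 20 (1995), 141--161.

\bibitem{BJLW} J. Bang-Jensen, Y. Jian, Y. Lu and Y. Wang, Arc-disjoint in- and out-branchings with prescribed roots, arXiv:2612.48751.

\bibitem{BJW} J. Bang-Jensen and Y. Wang, Arc-disjoint out-branchings and in-branchings in semicomplete digraphs, arXiv:2302.06177.

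\bibitem{BJWcomp} J. Bang-Jensen and Y. Wang, Arc-disjoint out- and in-branchings in compositions of digraphs, arXiv:2302.08283.

\bibitem{BJY} J. Bang-Jensen and A. Yeo, Decomposing $k$-arc-strong tournaments into strong spanning subdigraphs, \emph{Combinatorica} 24 (2004), 331--349.

\bibitem{edmonds} J. Edmonds, Edge-disjoint branchings, in \emph{Combinatorial Algorithms}, 1973, 91--96.

\bibitem{FS} A. Fradkin and P. Seymour, Edge-disjoint paths in digraphs with bounded independence number, \emph{J. Combin. Theory Ser. B} 110 (2015), 19--46.

\bibitem{kaiser} T. Kaiser, A short proof of the tree-packing theorem, \emph{Discrete Math.} 312 (2012), 1689--1691.

\end{thebibliography}

\end{document}
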